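# Deterministic particle approximation and global solutions of the two-class LWR model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-class Lighthill–Whitham–Richards traffic model with a concave speed law. We prove that every measurable initial datum with physical values gives rise to a global weak solution. If the initial total density is below the jam density almost everywhere, this solution is an entropy solution. The datum need not be small, have bounded variation, or avoid the state at which strict hyperbolicity fails. The solutions are limits of a follow-the-leader system with overtaking, for which we prove a discrete maximum principle and entropy inequalities. Compactness follows from a reduction of Young measures that needs no analysis of the entropy equation at the degenerate state.

## 1. Introduction

The Lighthill–Whitham–Richards (LWR) equation describes road traffic through a single density, so it cannot account for overtaking. Wong and Wong [22] and Benzoni-Gavage and Colombo [2] proposed to split the vehicles into classes that feel the same congestion but have different free speeds. This multi-class LWR model reproduces effects such as platoon dispersion, and it has become a standard test for numerical schemes, see e.g. [4]. We study the case of two classes,

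$$
\partial_t\rho_i+\partial_x\big[V_i\,\rho_i\,v(\rho)\big]=0,\qquad i=1,2,\qquad \rho\doteq\rho_1+\rho_2, \tag{1.1}
$$

for $t>0$ and $x\in\mathbb R$. We write $U\doteq(\rho_1,\rho_2)$ and $F(U)\doteq v(\rho)(V_1\rho_1,V_2\rho_2)$, and we prescribe $U(0,\cdot)=\bar U$. The physical states and the *jam line* are

$$
\mathcal T\doteq\{\rho_1\ge0,\ \rho_2\ge0,\ \rho\le1\},\qquad \mathcal J\doteq\{U\in\mathcal T:\rho=1\}.
$$

Our standing assumption is the following.

**(V)** The free speeds satisfy $V_1>V_2>0$. The speed law $v\in C^\infty([0,1])$ satisfies $v'<0$, $v''\le0$ and $v(1)=0$.

Set $a\doteq V_1-V_2$. Under (V), the equation $a\,v(\rho)=-V_1\rho\,v'(\rho)$ has exactly one root $\rho^*\in(0,1)$. At the *umbilic point* $U^*\doteq(\rho^*,0)$ the two characteristic speeds coincide, and $DF(U^*)$ is a nontrivial Jordan block. Moreover, the second characteristic field is linearly degenerate on $\mathcal J$.

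**Example 1.1.** For the Greenshields law $v(\rho)=1-\rho$ one has $\rho^*=(V_1-V_2)/(2V_1-V_2)<1/2$. Thus the degenerate state is free-flowing traffic without slow vehicles, and ordinary data such as a group of trucks in a stream of cars may come arbitrarily close to it.

The model has been analysed mainly at the level of its wave structure. Hyperbolicity, the umbilic point and the convex entropy (1.3) below were found in [2]. The interlacing of characteristic and vehicle speeds was studied in [23, 13]. Glimm's theorem covers data of small variation near a strictly hyperbolic, genuinely nonlinear state. Measure-valued solutions were considered in [3], and a nonlocal version of the model in [6]. To our knowledge, the existence of global weak solutions for large data has been open since the model was introduced, even in Example 1.1.

The compensated compactness theorems of DiPerna [12] and Serre [19] require strict hyperbolicity. Chen and Kan [5] treat umbilic points with a diagonalizable Jacobian, through a detailed study of the singular entropy equation. Particular degenerate systems with explicit entropies are treated in [16]. These results do not cover (1.1).

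Our approach comes from the work of Di Francesco, Fagioli, Rosini and Russo on the Hughes model [10], which builds on [11]. They bypass a large catalogue of wave interactions by cutting the density into particles of equal mass that obey a follow-the-leader (FTL) law. They then use a discrete maximum principle, and differentiate an integral functional of the discrete density along the particle motion. For later developments see [1, 8], and see [9] for a second order model without overtaking.

We apply this idea to the fast class. Its particles $x_0<\dots<x_N$ have mass $m$, and the gap ahead of $x_k$ contains a mass $M_k$ of slow vehicles. The discrete densities are

$$
U_k=(\rho_{1,k},\rho_{2,k})\doteq\frac{(m,M_k)}{x_{k+1}-x_k},\qquad v_k\doteq v(\rho_{1,k}+\rho_{2,k}),
$$

with a constant state $U_N$ ahead of the leader. Each particle reacts to the total density in front of it, and the slow vehicles it overtakes pass into the gap behind it:

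$$
\begin{cases}
\dot x_k=V_1v_k, & k=0,\dots,N,\\
\dot M_k=a\,\big(\rho_{2,k+1}v_{k+1}-\rho_{2,k}v_k\big), & k=0,\dots,N-1.
\end{cases}\tag{1.2}
$$

Lagrangian upwind schemes based on the fastest class were proposed for simulation in [21]. We know of no convergence result for them.

We have two aims.

* We show that (1.2) obeys a maximum principle for both Riemann invariants and dissipates every convex entropy. The reason is that no wave travels faster than the particles.
* We obtain compactness from the slow density itself and from entropies that vanish near $U^*$. This replaces the $BV$ estimates of [10, 11].

An *entropy pair* is a map $(\eta,q)\in C^2(\mathcal T;\mathbb R^2)$ with $Dq=D\eta\,DF$. We also use the pair

$$
\eta_*\doteq\sum_{i=1}^2\frac{\rho_i(\log\rho_i-1)}{V_i},\qquad q_*\doteq v(\rho)\sum_{i=1}^2\rho_i\log\rho_i-\int_0^\rho v, \tag{1.3}
$$

which is continuous on $\mathcal T$ and satisfies $Dq_*=D\eta_*DF$ in the interior.

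**Definition 1.1.** Let $U:[0,\infty)\times\mathbb R\to\mathcal T$ be measurable, and consider the inequality

$$
\iint\big[\eta(U)\varphi_t+q(U)\varphi_x\big]\,dx\,dt+\int\eta(\bar U)\,\varphi(0,x)\,dx\ge0 \tag{1.4}
$$

for all nonnegative $\varphi\in C_c^1([0,\infty)\times\mathbb R)$. We call $U$ a *weak solution* if (1.4) holds for the pairs $\pm(\rho_i,F_i)$, $i=1,2$. We call it an *entropy solution* if (1.4) holds for $(\eta_*,q_*)$ and for every entropy pair with $\eta$ convex.

Let $U^n$ be the piecewise constant densities built from (1.2) in Subsection 2.2, and let $\rho^n$ be the corresponding total density. Our first result covers all data.

**Theorem 1.2.** *Assume (V), and let $\bar U:\mathbb R\to\mathcal T$ be measurable. A subsequence of $U^n$ converges weakly-$*$ in $L^\infty$ to a global weak solution $U$ of (1.1). Along it, $\rho^n\to\rho$ and $F(U^n)\to F(U)$ in $L^1_{loc}$, and $(U^n-U)\mathbf 1_{\{\rho<1\}}\to0$ in $L^1_{loc}$.*

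The main result is the following.

**Theorem 1.3.** *Assume in addition that $\bar\rho\doteq\bar\rho_1+\bar\rho_2<1$ almost everywhere. Then $\rho<1$ almost everywhere, the subsequence converges to $U$ in $L^1_{loc}$, and $U$ is an entropy solution. If $\|\bar\rho\|_\infty<1$, then $\|\rho\|_\infty<1$.*

Section 2 contains the proofs. Subsection 2.1 describes the wave curves, Subsection 2.2 studies the particle system, and Subsection 2.3 reduces the Young measure. The two theorems are proved in Subsections 2.4 and 2.5.

## 2. Analytical results

### 2.1. Wave curves

We extend $v$ smoothly beyond $[0,1]$. With $c_i\doteq-V_i\rho_iv'\ge0$,

$$
DF=\begin{pmatrix}V_1v-c_1&-c_1\\-c_2&V_2v-c_2\end{pmatrix}.
$$

Let $\lambda_1\le\lambda_2$ be the eigenvalues, and set $\mathcal T'\doteq\mathcal T\setminus\{U^*\}$. A *$j$-curve* is a maximal integral curve in $\mathcal T'$ of the eigendirection of $\lambda_j$. System (1.2) involves the quantities

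$$
Y(U)=(Y_1,Y_2)\doteq\big(v(\rho),\ \rho_2v(\rho)\big).
$$

**Lemma 2.1.** *The following properties hold.*

(i) *We have $\lambda_1<\lambda_2$ on $\mathcal T'$ and $\lambda_1\le V_2v\le\lambda_2\le V_1v$ on $\mathcal T$. If $\rho_2>0$ and $\rho<1$, then $\lambda_1<V_2v<\lambda_2$.*

(ii) *There is a homeomorphism $(w,z):\mathcal T\to[0,1]^2$, which is a diffeomorphism from $\mathcal T'$ onto $[0,1]^2\setminus\{0\}$, such that $w$ is constant on 1-curves and $z$ is constant on 2-curves. Moreover*
$$\{w=1\}=\{\rho_1=0\},\qquad\{z=1\}=\mathcal J,\qquad\{wz=0\}=\{\rho_2=0\},$$
*and $w=\rho_2$ on $\mathcal J$.*

(iii) *The derivative $\partial_z\lambda_1$ has a strict constant sign on $\mathcal T'$, and so does $\partial_w\lambda_2$ on $\mathcal T'\setminus\mathcal J$.*

(iv) *$Y$ is a diffeomorphism of $\operatorname{int}\mathcal T$ onto a convex set. If $\zeta\in\{w,z\}$ and $U,U^+\in\operatorname{int}\mathcal T$ satisfy $\zeta(U^+)\le\zeta(U)$, then*
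$$D\zeta(U)\,DY(U)^{-1}\big(Y(U^+)-Y(U)\big)\le0.$$

(v) *$D^2z(\partial_wU,\partial_wU)\ge0$ on $\mathcal T'$, where $D^2$ is the Hessian with respect to $U$.*

*Proof. Step 1: eigenvalues.* The discriminant of $DF$ is $(av-c_1+c_2)^2+4c_1c_2$, which vanishes only at $U^*$. The characteristic polynomial equals $-avc_2$ at $V_2v$ and $avc_1$ at $V_1v$. Hence $\lambda_1<V_2v<\lambda_2<V_1v$ in the interior, and (i) follows.

The vector $(1,-1)$ is an eigenvector only on $\mathcal J$, where its eigenvalue is $\lambda_2=0$. We can therefore normalize an eigenvector $r=(r^1,r^2)$ by $r^1+r^2=1$. This is possible on $\mathcal T'$ for the first family and on $\mathcal T'\setminus\mathcal J$ for the second.

*Step 2: identities along the curves.* We work in the interior. Let $\lambda$ be either eigenvalue, and set

$$
\mu_i\doteq V_iv-\lambda,\qquad\omega_i\doteq c_i/\mu_i^2>0,\qquad\kappa\doteq v''/v'\ge0.
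$$

Then $r^i=c_i/\mu_i$ and $\sum_i\omega_i\mu_i=1$. For the first family $r^1,r^2>0$, and for the second $r^1>0>r^2$.

Parametrize the curve by $\rho$, and let a prime denote $d/d\rho$, so that $\rho_i'=r^i$. Logarithmic differentiation gives

$$
(r^i)'=\kappa r^i+\omega_i(\lambda'-2V_iv'),\qquad\Big(\frac{\rho_2}{\mu_2}\Big)'=\frac{\rho_2}{\mu_2^2}(\lambda'-2V_2v'). \tag{2.1}
$$

Summing the first identity over $i$, we find

$$
\lambda'\sum_i\omega_i=2v'\sum_iV_i\omega_i-\kappa,\qquad\text{hence}\qquad\lambda'\le2V_2v'<0. \tag{2.2}
$$

The last bound extends by continuity wherever the normalized eigenvector is defined. This gives (iii) once (ii) is proved.

*Step 3: Riemann invariants.* By inspection of $DF$, the segments $\{\rho_1=0\}$ and $(\rho^*,1]\times\{0\}$ are 1-curves, while $\mathcal J$ and $[0,\rho^*)\times\{0\}$ are 2-curves. Each of them is transversal to the other family.

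Along an interior curve both components are monotone, so the curve has two limit points on $\partial\mathcal T$. By uniqueness for ODEs, they do not lie on a segment of the same family.

Neither limit point is $U^*$. Indeed, as $U\to U^*$ we have $r^1=c_1/\mu_1\to1$, so $r^2\to0$ and $\rho_2/\mu_2\to0$. But (2.1) and (2.2) show that, for both families, $|\rho_2/\mu_2|$ is nondecreasing in the direction in which $\rho_2$ decreases.

Thus interior 1-curves join $(0,\rho^*)\times\{0\}$ to $\mathcal J$, and interior 2-curves join $\{\rho_1=0\}$ to $(\rho^*,1)\times\{0\}$. Define $w(U)$ as the value of $\rho_2$ where the 1-curve through $U$ meets $\mathcal J$. Define $z(U)$ as the value of $\rho_2$ where the 2-curve through $U$ meets $\{\rho_1=0\}$. By transversality, $w$ and $z$ are smooth on $\mathcal T'$ and have independent differentials.

Each level set of $w$ is a single 1-curve, along which $z$ is strictly monotone. The range of $z$ on it is $[0,1]$ if $w>0$. The range is $(0,1]$ if $w=0$, because every 2-curve with $z>0$ ends on $(\rho^*,1]\times\{0\}$. So $(w,z)$ is a diffeomorphism onto $[0,1]^2\setminus\{0\}$. The sets $\{w\ge\alpha\}$ and $\{z\ge\alpha\}$ are compact in $\mathcal T'$ for $\alpha>0$, hence $(w,z)\to0$ at $U^*$. This proves (ii).

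*Step 4: convexity.* The image of $\operatorname{int}\mathcal T$ under $Y$ is

$$
\{0<Y_1<v(0),\quad0<Y_2<Y_1\,v^{-1}(Y_1)\}.
$$

It is convex because $v^{-1}$ is decreasing and concave. The inverse map is $\rho=v^{-1}(Y_1)$, $\rho_2=Y_2/Y_1$.

Let $\zeta\in\{w,z\}$. The derivative $D\zeta\cdot(-1,1)$ never vanishes in the interior, since $(-1,1)$ is not an eigenvector there. It is positive, because along $\{\rho=\rho^*\}$ the function $\zeta$ goes from $0$ at $U^*$ to a positive value. Hence $\partial\zeta/\partial Y_2>0$.

In the $Y$-plane, a curve of either family has slope $S=\rho_2+vr^2/v'=-\lambda\rho_2/\mu_2$. By (2.1) and (2.2),

$$
S'=\frac{V_2\rho_2}{\mu_2^2}\,(2\lambda v'-v\lambda')=\frac{V_2\rho_2}{\mu_2^2}\cdot\frac{-2v'+\kappa v}{\omega_1+\omega_2}>0.
$$

Since $Y_1'=v'<0$, the level curves of $\zeta$ are graphs $Y_2=h(Y_1)$ with $h''<0$. Differentiating $\zeta(Y_1,h(Y_1))=\text{const}$ twice, we see that the $Y$-Hessian of $\zeta$ is positive on tangents to the level curves. So $\zeta$ has no interior maximum on any nontrivial segment of the $Y$-plane. On the segment from $Y(U)$ to $Y(U^+)$ it is therefore maximal at $Y(U)$, which gives (iv).

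Finally, for the second family, (2.1) and (2.2) give $(r^2)'\le0$. Differentiating $z=\text{const}$ twice along a 2-curve yields

$$
D^2z(r,r)=-(r^2)'\,Dz\cdot(-1,1)\ge0.
$$

Property (v) follows by continuity. ∎

### 2.2. Particle approximation

Fix $n\ge1$ and let $U^\circ\doteq(1/3,1/3)$. The datum

$$
\bar U^n\doteq\big(1-\tfrac1n\big)\bar U+\tfrac1nU^\circ
$$

takes values in the compact convex set $\mathcal K_n\doteq(1-\frac1n)\mathcal T+\frac1nU^\circ\subset\operatorname{int}\mathcal T$. By Lemma 2.1(ii),

$$
\delta_n\doteq\min\Big\{\rho_1:\ U\in\mathcal T,\ w(U)\le\max_{\mathcal K_n}w\Big\}>0.
$$

Choose any particle mass $m\in(0,\delta_n/n]$. Set $x_0(0)\doteq-n$, and define the other initial values recursively by

$$
\int_{x_k(0)}^{x_{k+1}(0)}\bar\rho_1^n\,dx=m,\qquad M_k(0)\doteq\int_{x_k(0)}^{x_{k+1}(0)}\bar\rho_2^n\,dx.
$$

We stop at the first index $N$ with $x_N(0)\ge n$, and we put $U_N\equiv U^\circ$. All the states $U_k(0)$ belong to $\mathcal K_n$.

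Write $I_k\doteq[x_k,x_{k+1})$ and $d_k\doteq x_{k+1}-x_k$. Define $U^n(t,x)\doteq U_k(t)$ for $x\in I_k(t)$, $0\le k<N$, and $U^n\doteq U^\circ$ elsewhere. Introduce also

$$
s(U)\doteq V_1v(\rho),\qquad B(U)\doteq\begin{pmatrix}-V_1\rho_1&0\\-V_1\rho_2&a\end{pmatrix}.
$$

A direct computation gives, for any two states,

$$
B(U)\big(Y(U^+)-Y(U)\big)=s(U^+)(U^+-U)-\big(F(U^+)-F(U)\big). \tag{2.3}
$$

Differentiating at $U^+=U$ gives $B\,DY=sI-DF$. In this notation, (1.2) implies

$$
d_k\dot U_k=B(U_k)\big(Y(U_{k+1})-Y(U_k)\big). \tag{2.4}
$$

**Lemma 2.2** (Discrete maximum principle). *System (1.2) has a global solution with all $U_k\in\operatorname{int}\mathcal T$. The functions $\max_{0\le k\le N}w(U_k)$ and $\max_{0\le k\le N}z(U_k)$ are nonincreasing, and $m\le d_k\le1/n$.*

*Proof.* Consider the maximal time interval on which all $U_k$ lie in the interior. Since $Dw\,DF=\lambda_2Dw$, equation (2.4) gives

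$$
d_k\,\frac{d}{dt}w(U_k)=(s-\lambda_2)(U_k)\;Dw(U_k)\,DY(U_k)^{-1}\big(Y(U_{k+1})-Y(U_k)\big).
$$

By Lemma 2.1(i) and (iv), the right-hand side is nonpositive at every maximizing index $k<N$. The state $U_N$ is constant. Hence $\max_kw(U_k)$ is nonincreasing. The same argument, with $\lambda_1$ in place of $\lambda_2$, applies to $z$.

It follows that $\rho_{1,k}\ge\delta_n$, that $m\le d_k\le1/n$, and that the states stay away from $\mathcal J$. Moreover $\dot M_k\ge-a\,v(0)M_k/m$. So on bounded time intervals the states remain in a compact subset of the interior, and the solution is global. ∎

Since $0\le\dot x_k\le V_1v(0)$, every compact subset of $[0,\infty)\times\mathbb R$ lies in $\{x_0(t)<x<x_N(t)\}$ for large $n$. Also $U^n(0,\cdot)\to\bar U$ in $L^1_{loc}$, since it consists of averages of $\bar U^n$ over intervals of length at most $1/n$.

**Lemma 2.3** (Entropy balance). *Let $(\eta,q)$ be an entropy pair or the pair (1.3). There are functions $\mathcal D^n$ and $G^n$ such that, for every $\varphi\in C^1_c([0,\infty)\times\mathbb R)$ and all large $n$,*

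$$
\iint\big[\eta(U^n)\varphi_t+q(U^n)\varphi_x\big]+\int\eta(U^n(0,x))\varphi(0,x)\,dx=\iint\big[\mathcal D^n\varphi+G^n\varphi_x\big]. \tag{2.5}
$$

*The sequence $\mathcal D^n$ is bounded in $L^1_{loc}$, and $G^n\to0$ in $L^2_{loc}$. If $\eta$ is convex, then $\mathcal D^n\ge0$.*

*Proof.* Define

$$
\begin{aligned}
b(U,U^+)&\doteq s(U^+)\big[\eta(U^+)-\eta(U)\big]-\big[q(U^+)-q(U)\big],\\
P(U,U^+)&\doteq b(U,U^+)-D\eta(U)B(U)\big(Y(U^+)-Y(U)\big).
\end{aligned}
$$

Let $b_k$ and $P_k$ be their values at $(U_k,U_{k+1})$. By (2.4), $d_k\frac d{dt}\eta(U_k)=b_k-P_k$. Summation by parts gives

$$
\frac d{dt}\int\eta(U^n)\varphi-\int\big[\eta(U^n)\varphi_t+q(U^n)\varphi_x\big]=\sum_k\Big\{\frac{b_k-P_k}{d_k}\int_{I_k}\varphi-b_k\,\varphi(t,x_{k+1})\Big\}.
$$

Integration in time yields (2.5), with $\mathcal D^n\doteq P_k/d_k$ and $G^n\doteq b_k(x-x_k)/d_k$ on $I_k$, and both equal to zero elsewhere.

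*Sign of $P$.* Fix $U^+$. By (2.3), the derivative of $P$ with respect to $U$ in a direction $\dot U$ is

$$
-D^2\eta(U)\big(\dot U,\ B(U)(Y(U^+)-Y(U))\big).
$$

Let $U(\theta)$, $\theta\in[0,1]$, be the path from $U^+$ to $U$ whose image under $Y$ is the segment run at constant speed. It lies in the interior by Lemma 2.1(iv). Along it, with $\dot U=dU/d\theta$, we have $Y(U^+)-Y(U(\theta))=-\theta\,DY\dot U$. Therefore

$$
P(U,U^+)=\int_0^1\theta\;D^2\eta\big(\dot U,(sI-DF)\dot U\big)\,d\theta. \tag{2.6}
$$

The matrix $D^2\eta\,DF$ is symmetric, so the two eigendirections are orthogonal for $D^2\eta$. Since $\lambda_1,\lambda_2\le s$, we get $P\ge0$ whenever $\eta$ is convex.

*Bound on $\mathcal D^n$.* Let $P^*$ correspond to $\eta_*$. In this case the quadratic form in (2.6) equals

$$
|v'|\,\dot\rho^2+\frac{a\,v}{V_2\rho_2}\,\dot\rho_2^2\ \ge\ c\,|DY\dot U|^2
$$

for some $c>0$. Hence $P^*\ge\frac c2|Y(U^+)-Y(U)|^2$.

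The functions $\eta_*$, $q_*$ and the corresponding $G^n$ are bounded uniformly in $n$. So (2.5), with a suitable cutoff $\varphi\ge0$, gives for all $T,L>0$

$$
\int_0^T\sum_{k:\ I_k\cap[-L,L]\ne\emptyset}P_k^*\,dt\le C_{T,L}. \tag{2.7}
$$

For an entropy pair, the functions $C\eta_*\pm\eta$ are convex when $C$ is large, because $D^2\eta_*\ge I/V_1$. Thus $|P|\le CP^*$, and $\mathcal D^n$ is bounded in $L^1_{loc}$.

*Decay of $G^n$.* The flux $q$ is constant on $\mathcal J$. For entropy pairs this follows from $DF\,(1,-1)^T=0$ on $\mathcal J$, and for $q_*$ it is evident. The equality $Y(U)=Y(U^+)$ holds only if $U=U^+$ or both states lie on $\mathcal J$. In both cases $b=0$.

Since $b$ is continuous on the compact set $\mathcal T^2$, for every $\varepsilon>0$ we have

$$
b^2\le\varepsilon+C_\varepsilon|Y(U^+)-Y(U)|^2.
$$

Using (2.7) and $d_k\le1/n$, we obtain $\int_0^T\int_{-L}^L|G^n|^2\le2LT\varepsilon+C_{\varepsilon,T,L}/n$. ∎

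### 2.3. Reduction of the Young measure

We regard an entropy pair as a vector $\mathbf e=(\eta,q)$, and write $X\wedge X'$ for the determinant of two vectors in $\mathbb R^2$. Brackets denote the mean with respect to a measure $\nu$.

**Proposition 2.4.** *Let $\nu$ be a probability measure on $\mathcal T$ such that*

$$
\langle\mathbf e\wedge\mathbf e'\rangle=\langle\mathbf e\rangle\wedge\langle\mathbf e'\rangle \tag{2.8}
$$

*for all entropy pairs $\mathbf e,\mathbf e'$. Then $\nu$ is a Dirac mass or is concentrated on $\mathcal J$.*

The alternative is sharp: every probability measure on $\mathcal J$ satisfies (2.8), because the fluxes are constant there.

We use entropies supported on one side of a wave curve. These are due to Serre [19], and their kernel form is that of Perthame and Tzavaras [18]. Comparing the singularities on the two sides of (2.8) is an idea of Lions, Perthame and Souganidis [15]. The difficulty here is that only the side not containing $U^*$ is available.

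Let $(y,\zeta,\lambda,\tilde\lambda)$ stand for either $(w,z,\lambda_1,\lambda_2)$ or $(z,w,\lambda_2,\lambda_1)$. The region $\{\zeta>0\}=[0,1]\times(0,1]$ does not contain $U^*$. On it, the entropy equations read $q_y=\tilde\lambda\eta_y$ and $q_\zeta=\lambda\eta_\zeta$. Their compatibility condition is

$$
(\lambda-\tilde\lambda)\eta_{y\zeta}+\lambda_y\eta_\zeta-\tilde\lambda_\zeta\eta_y=0.
$$

For $\xi\in(0,1]$, let $H(\xi;y,\zeta)$ solve this equation with the Goursat data

$$
H(\xi;0,\zeta)=1,\qquad H(\xi;y,\xi)=\exp\Big(-\int_0^y\frac{\lambda_y}{\lambda-\tilde\lambda}(y',\xi)\,dy'\Big).
$$

This is a linear Goursat problem with smooth coefficients. By the classical Picard iteration, its solution exists on the whole region and is smooth in $(\xi,y,\zeta)$.

Let $K(\xi;\cdot)$ be the associated flux, normalized by $K=\lambda H$ at $(0,\xi)$. The data give $(\lambda H)_y=\tilde\lambda H_y$ on the line $\zeta=\xi$. Hence

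$$
K=\lambda H\quad\text{and}\quad H>0\qquad\text{on }\{\zeta=\xi\}. \tag{2.9}
$$

Set $E\doteq(H,K)$. If $\phi\in C^\infty([0,1])$ vanishes near $0$, then (2.9) shows that

$$
\mathbf e^\phi(U)\doteq\int_0^{\zeta(U)}\phi(\xi)E(\xi;U)\,d\xi \tag{2.10}
$$

solves the entropy equations. It vanishes near $U^*$, so it is a smooth entropy pair on all of $\mathcal T$.

Relation (2.8) is stable under bounded pointwise limits in each argument. Letting $\phi$ concentrate at a point from the right or from the left, we may therefore use in (2.8) the pairs

$$
\mathbf 1_{\{\zeta>\xi\}}E(\xi;\cdot)\quad(0<\xi<1),\qquad\mathbf 1_{\{\zeta\ge\xi\}}E(\xi;\cdot)\quad(0<\xi\le1).
$$

**Lemma 2.5.** *Let $\nu$ satisfy (2.8). Suppose that $\zeta^+\doteq\max_{\operatorname{spt}\nu}\zeta>0$, and that $\lambda_\zeta$ has a strict constant sign on $\operatorname{spt}\nu\cap\{\zeta>0\}$. Then:*

(a) *$\nu(\{0<\zeta<\zeta^+\})=0$;*

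(b) *every entropy pair vanishing on $\{\zeta=\zeta^+\}$ has zero mean;*

(c) *if $\operatorname{spt}\nu\cap\{\zeta=\zeta^+\}$ is a single point, then $\nu$ is a Dirac mass.*

*Proof.* Write

$$
E(\xi;U)\wedge E(\xi';U)=(\xi'-\xi)\,W(\xi,\xi';U),
$$

where $W$ is smooth and symmetric in $(\xi,\xi')$. Differentiate $K(\xi;y,\xi)=\lambda(y,\xi)H(\xi;y,\xi)$ in $\xi$ and use $K_\zeta=\lambda H_\zeta$. This gives $K_\xi-\lambda H_\xi=\lambda_\zeta H$ on $\{\zeta=\xi\}$, so

$$
W(\xi,\xi;U)=E\wedge E_\xi=H^2\lambda_\zeta\qquad\text{when }\zeta(U)=\xi.
$$

By compactness, for each $\alpha>0$ we obtain the following fact.

(∗) If $U\in\operatorname{spt}\nu$ and the numbers $\xi,\xi',\zeta(U)\in[\alpha,1]$ are sufficiently close to each other, then $W(\xi,\xi';U)$ has a constant sign and is bounded away from zero.

Set $X(\xi)\doteq\langle\mathbf 1_{\{\zeta>\xi\}}E(\xi;\cdot)\rangle$. By (2.8), for $\xi,\xi'\in(0,\zeta^+)$,

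$$
X(\xi)\wedge X(\xi')=(\xi'-\xi)\,\big\langle\mathbf 1_{\{\zeta>\max(\xi,\xi')\}}W(\xi,\xi';\cdot)\big\rangle. \tag{2.11}
$$

Choose $\xi_1<\xi_2<\zeta^+$ close to $\zeta^+$. Then $\nu(\{\zeta>\xi_2\})>0$, so (∗) and (2.11) show that $X(\xi_1)$ and $X(\xi_2)$ are linearly independent.

For $\xi<\xi_1$, formula (2.11) shows that $X(\xi)\wedge X(\xi_1)$ and $X(\xi)\wedge X(\xi_2)$ are smooth in $\xi$. These two numbers determine $X(\xi)$ linearly. Since $\xi_1$ may be taken arbitrarily close to $\zeta^+$, the function $X$ is smooth on $(0,\zeta^+)$.

Consequently

$$
\Phi(\xi,\xi')\doteq\big\langle\mathbf 1_{\{\zeta>\max(\xi,\xi')\}}W(\xi,\xi';\cdot)\big\rangle
$$

is smooth and symmetric on $(0,\zeta^+)^2$. Indeed, off the diagonal it equals $X(\xi)\wedge X(\xi')/(\xi'-\xi)$, which extends smoothly. The equality persists on the diagonal, as one sees by letting $\xi'\downarrow\xi$.

By symmetry, both $\Phi(\xi-h,\xi+h)-\Phi(\xi,\xi)$ and $W(\xi-h,\xi+h;\cdot)-W(\xi,\xi;\cdot)$ are $O(h^2)$. Therefore

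$$
\big\langle\mathbf 1_{\{\xi<\zeta\le\xi+h\}}W(\xi,\xi;\cdot)\big\rangle=O(h^2),
$$

locally uniformly in $\xi\in(0,\zeta^+)$. By (∗), $\nu(\{\xi<\zeta\le\xi+h\})=O(h^2)$. Summing over a partition of mesh $h$ and letting $h\to0$ proves (a).

By (a), the pairs $\mathbf 1_{\{\zeta>\xi_j\}}E(\xi_j;\cdot)$ vanish $\nu$-a.e. outside $\{\zeta=\zeta^+\}$. If $\mathbf e$ vanishes on that line, (2.8) gives $\langle\mathbf e\rangle\wedge X(\xi_j)=0$ for $j=1,2$. This proves (b).

In case (c), let $Q$ be the point and $\theta$ its mass. Then $X(\xi_j)=\theta E(\xi_j;Q)$, and (2.8) reads

$$
\theta\,E(\xi_1;Q)\wedge E(\xi_2;Q)=\theta^2\,E(\xi_1;Q)\wedge E(\xi_2;Q).
$$

The right-hand side is $X(\xi_1)\wedge X(\xi_2)\ne0$. Hence $\theta=1$. ∎

*Proof of Proposition 2.4.* Let $w^+$ and $z^+$ be the maxima of $w$ and $z$ on $\operatorname{spt}\nu$.

Suppose first that $z^+=1$. Lemma 2.5 applies with $\zeta=z$, by Lemma 2.1(iii). The entropy pair $(1-\rho,-F_1-F_2)$ vanishes on $\mathcal J=\{z=1\}$. So $\langle1-\rho\rangle=0$, and $\nu$ is concentrated on $\mathcal J$.

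Now let $z^+<1$. The support avoids $\mathcal J$, so Lemma 2.5 applies to each invariant whose maximum is positive. In the coordinates $(w,z)$ we obtain

$$
\operatorname{spt}\nu\subset\{0,w^+\}\times\{0,z^+\}.
$$

Assume that $\nu$ is not a Dirac mass. By Lemma 2.5(c), both $w^+$ and $z^+$ are positive, and the points

$$
Q_1=(0,z^+),\qquad Q_2=(w^+,z^+),\qquad Q_3=(w^+,0)
$$

carry positive masses $\nu_1,\nu_2,\nu_3$.

We test (2.8) with three pairs. The first two are the kernels $\mathbf 1_{\{\zeta\ge\zeta^+\}}E(\zeta^+;\cdot)$ for $\zeta=z$ and $\zeta=w$, which we call $A$ and $\tilde A$. By (2.9), on $\operatorname{spt}\nu$ they have the form

$$
A=h\,(1,\lambda_1),\qquad\tilde A=\tilde h\,(1,\lambda_2).
$$

Here $h$ is positive at $Q_1,Q_2$ and zero elsewhere, while $\tilde h$ is positive at $Q_2,Q_3$ and zero elsewhere.

The third pair is $(\rho_2,F_2)$. By Lemma 2.1(ii), it vanishes on $\operatorname{spt}\nu$ except at $Q_2$. There it is a positive multiple of $e\doteq(1,\sigma)$, where $\sigma$ is the value of $V_2v$ at $Q_2$. Testing it against $A$ and $\tilde A$ gives

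$$
e\wedge\langle A\rangle=e\wedge A(Q_2),\qquad e\wedge\langle\tilde A\rangle=e\wedge\tilde A(Q_2). \tag{2.12}
$$

Testing $A$ against $\tilde A$ gives $\langle A\rangle\wedge\langle\tilde A\rangle=\nu_2\,A(Q_2)\wedge\tilde A(Q_2)$. Expand both sides with the identity $X\wedge X'=X_1\,(e\wedge X')-X_1'\,(e\wedge X)$, where the subscript denotes the first component, and use (2.12). The result is

$$
\nu_1\,h(Q_1)\,\tilde h(Q_2)\,\big[\lambda_2(Q_2)-\sigma\big]+\nu_3\,\tilde h(Q_3)\,h(Q_2)\,\big[\sigma-\lambda_1(Q_2)\big]=0.
$$

At $Q_2$ we have $\rho_2>0$ and $\rho<1$. By Lemma 2.1(i), both terms are strictly positive, which is a contradiction. ∎

### 2.4. Proof of Theorem 1.2

We use the following consequence of Murat's lemma and the div–curl lemma [17, 20]; see also [7].

*Let $U^n$ take values in a compact set and generate the Young measure $\nu_{t,x}$. Suppose that, for each of two continuous pairs $\mathbf e$ and $\mathbf e'$, the distribution $\partial_t\eta(U^n)+\partial_xq(U^n)$ is the sum of a sequence bounded in $L^1_{loc}$ and a sequence converging in $H^{-1}_{loc}$. Then $\nu_{t,x}$ satisfies (2.8) for this $\mathbf e,\mathbf e'$ at almost every $(t,x)$.*

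Extract a subsequence of $U^n$ generating a Young measure $\nu_{t,x}$ on $\mathcal T$. Its weak-$*$ limit $U$ is the barycentre of $\nu_{t,x}$. By Lemma 2.3, the hypothesis above holds for every entropy pair. The space of entropy pairs is separable in the uniform norm, so (2.8) holds for all of them outside a single null set.

By Proposition 2.4, for almost every $(t,x)$ either $\nu_{t,x}=\delta_{U(t,x)}$, or $\nu_{t,x}$ is concentrated on $\mathcal J$. In the second case $U(t,x)\in\mathcal J$. The total density, the flux $F$ and all entropy fluxes are constant on $\mathcal J$. This gives the strong convergences in the statement, and also $\langle q\rangle=q(U)$.

Passing to the limit in (2.5), we find for every convex entropy, including $\eta_*$, and every $\varphi\ge0$,

$$
\iint\big[\langle\eta\rangle\varphi_t+\langle q\rangle\varphi_x\big]\,dx\,dt+\int\eta(\bar U)\varphi(0,x)\,dx\ge0. \tag{2.13}
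$$

For $\eta=\pm\rho_i$ we have $\langle\eta\rangle=\eta(U)$. Hence $U$ is a weak solution. ∎

### 2.5. Proof of Theorem 1.3

We show that $\nu_{t,x}(\mathcal J)=0$ almost everywhere. Following an idea of Lax [14], we use convex entropies concentrated near $\mathcal J$.

Take $\zeta=z$ in Subsection 2.3. On $\mathcal J$ the state $U$ is affine in $w$, and

$$
\lambda_2=0,\qquad\lambda_1=v'(1)\,(V_1-aw).
$$

The Goursat data then give $H(1;w,1)=V_1/(V_1-aw)$, which has a positive second derivative in $w$. By continuity,

$$
H>0\quad\text{and}\quad D^2H(\partial_wU,\partial_wU)>0\qquad\text{for }\xi\text{ and }z\text{ close to }1. \tag{2.14}
$$

Let $\chi(\tau)\doteq e^{-1/\tau}$ for $\tau>0$, and $\chi(\tau)\doteq0$ otherwise. Set

$$
\phi(\xi)\doteq\frac1\varepsilon\,\chi\Big(\frac{\xi-1+\varepsilon}{\varepsilon}\Big).
$$

On $[0,1]$ we have $\phi'\ge\phi/\varepsilon\ge0$ and $\int_0^z\phi\le\phi(z)$. Let $(\eta^\varepsilon,q^\varepsilon)$ be the corresponding pair (2.10). It vanishes for $z\le1-\varepsilon$.

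Since $Dz\,\partial_wU=0$ and $Dz\,\partial_zU=1$, differentiating (2.10) twice gives

$$
\begin{aligned}
D^2\eta^\varepsilon(\partial_wU,\partial_wU)&=\phi(z)\,H(z;U)\,D^2z(\partial_wU,\partial_wU)+\int_0^z\phi(\xi)\,D^2H(\xi;U)(\partial_wU,\partial_wU)\,d\xi,\\
D^2\eta^\varepsilon(\partial_zU,\partial_zU)&=\phi'(z)\,H(z;U)+O(\phi(z)),
\end{aligned}
$$

with an implicit constant independent of $\varepsilon$. For small $\varepsilon$, both expressions are nonnegative by Lemma 2.1(v), (2.14) and $\phi'\ge\phi/\varepsilon$. The mixed term vanishes because $\eta^\varepsilon$ is an entropy. Thus $\eta^\varepsilon$ is convex.

As $\varepsilon\to0$, the pair $(\eta^\varepsilon,q^\varepsilon)$ converges boundedly and pointwise to a positive multiple of $\mathbf 1_{\mathcal J}\,H(1;\cdot)\,(1,\lambda_1)$. We pass to this limit in (2.13). The initial term disappears because $\bar\rho<1$ almost everywhere. Setting

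$$
j\doteq\langle\mathbf 1_{\mathcal J}H(1;\cdot)\rangle\ge0,\qquad\ell\doteq\langle\mathbf 1_{\mathcal J}\lambda_1H(1;\cdot)\rangle,
$$

we obtain $\iint(j\varphi_t+\ell\varphi_x)\ge0$ for all $\varphi\ge0$. Moreover $|\ell|\le Cj$.

By approximation we may take $\varphi=(T-t)_+\exp\big(-Ct-\sqrt{1+x^2}\big)$. This function satisfies $\varphi_t+C|\varphi_x|<0$ for $t<T$. Hence $j=0$ almost everywhere, that is, $\nu_{t,x}(\mathcal J)=0$.

It follows that $\nu_{t,x}=\delta_{U(t,x)}$ and $\rho<1$ almost everywhere. The convergence is therefore strong in $L^1_{loc}$, and (2.13) becomes (1.4).

Finally, suppose that $\|\bar\rho\|_\infty<1$. All the initial discrete states lie in $\{\rho\le\max(\|\bar\rho\|_\infty,2/3)\}$, on which $z\le z_0$ for some $z_0<1$ independent of $n$. By Lemma 2.2, $U^n$ takes values in the compact set $\{z\le z_0\}$, which is disjoint from $\mathcal J$. Hence $\|\rho\|_\infty<1$. ∎

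## Conclusions

For concave speed laws, the two-class LWR model has global weak solutions for arbitrary physical data. They are limits of the FTL system with overtaking (1.2), and they are entropy solutions whenever the initial jam set has measure zero. Proposition 2.4 does not depend on the scheme, so it applies to any approximation with values in $\mathcal T$ whose entropy productions are compact in $H^{-1}_{loc}$.

Three questions remain open. If the datum contains a standing queue of positive measure, we have not excluded oscillations of the class composition inside the jam, and the entropy inequality is proved only in the form (2.13). Uniqueness is not addressed, so convergence holds along subsequences. The reduction uses Riemann invariants and does not extend to three or more classes.
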